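\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HD}{\mathsf{HD}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Simple Proof of the Keller--Smorodinsky Lower Bound on Hadwiger--Debrunner Numbers in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a family with the $(p,q)$ property, every $p$ members include $q$ that share a point. Keller and Smorodinsky showed that a family of lines in the plane with this property may require $p^{1+\frac{1-\eta}{4q-7}}$ piercing points. Their proof and its later improvements rest on repeated applications of a hypergraph container theorem.

In this paper we prove their theorem, in its full range of parameters, by one double counting argument and a first moment computation. The proof uses no containers and no external results. It yields the stronger bound $p^{1+1/q}/\log^6 p$ for all $3 \leq q \leq \frac{\log p}{6\log\log p}$.
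\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{The $(p,q)$ theorem and Hadwiger--Debrunner numbers.}
A family of sets has the \emph{$(p,q)$ property} if every $p$ of its members include $q$ with a common point. It is \emph{pierced} by a set $X$ if each member contains a point of $X$. Settling a conjecture of Hadwiger and Debrunner~\cite{HD57}, Alon and Kleitman~\cite{AK92} proved that for $p \geq q \geq d+1$, a bounded number of points suffices to pierce any family of compact convex sets in $\mathbb{R}^d$ with the $(p,q)$ property. The least such bound is the \emph{Hadwiger--Debrunner number} $\HD_d(p,q)$.

\paragraph{Lower bounds via hypergraph containers.}
The first lower bound exceeding $p$ by a power of $p$ was the following.

\begin{theorem}[Keller and Smorodinsky~\cite{KS21}]\label{thm:KS}
Let $0<\eta<1/2$, and let $p,q \geq 3$ be integers with $q \leq 0.01\eta \cdot (\frac{\log p}{\log\log p})^{1/3}$. Then some family of lines in $\mathbb{R}^2$ has the $(p,q)$ property and requires at least $p^{1+\frac{1-\eta}{4q-7}}$ piercing points. In particular, $\HD_d(p,q) \geq p^{1+\frac{1-\eta}{4q-7}}$ for every $d \geq 2$.
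\end{theorem}

The proof in~\cite{KS21} extends a construction of Balogh and Solymosi~\cite{BS18}. It establishes a super-saturation estimate for collinear tuples in a $(2q-2)$-dimensional grid and iterates the hypergraph container theorem~\cite{BMS15,ST15}. A random subset of the grid is then pruned, projected to the plane and dualized.

Roche-Newton~\cite{RN26} observed that one can start directly in the plane, from lines $y=ax+b$ with few slopes and many intercepts, and obtained $\HD_2(p,3) \geq p^{5/4-o(1)}$. With the same type of family, Chen, Ge and Shu~\cite{CGS26} proved $\HD_2(p,q) \geq p^{1+\frac{1}{q-1}-o(1)}$ for every fixed $q$. Keller~\cite{K26} reached $p^{1+\frac{1}{q-2}-o(1)}$ using parallelograms instead of lines. All three proofs again combine super-saturation with an iterated container theorem. The one closest to ours, that of~\cite{CGS26}, constructs a probability distribution with small co-degrees on the concurrent $q$-tuples of every large subfamily, and feeds it repeatedly into a container theorem of Campos and Samotij~\cite{CS24}.

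\paragraph{Our results.}
We show that this machinery can be replaced by a single elementary inequality (Proposition~\ref{Prop:Switching}). We obtain the following strengthening of Theorem~\ref{thm:KS}.

\begin{theorem}\label{thm:main}
Let $p,q \geq 3$ be integers with $q \leq \frac{\log p}{6\log\log p}$. Then some family of lines in $\mathbb{R}^2$ has the $(p,q)$ property and requires at least $p^{1+1/q}/\log^6 p$ piercing points.
\end{theorem}

For fixed $q$, our exponent is smaller than those of~\cite{CGS26,K26}. The contribution of this paper is the proof.

\paragraph{The idea, and its relation to earlier arguments.}
As in the earlier works, the main task is to bound the number of subfamilies with no $q$ concurrent lines. Suppose that many lines can be added, each on its own, to such a subfamily, and that one of them, $\ell$, meets many others at a point $z$. Add some of these other lines, until $z$ lies on exactly $q-1$ lines of the subfamily. Since two lines meet at most once, this creates no concurrent $q$-tuple, and $z$ becomes the \emph{only} point that prevents the addition of $\ell$. Thus $z$ can be recovered from $\ell$ and the new subfamily, and the operation is almost injective. Counting its inputs and outputs gives the inequality.

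The ambient family of lines is Elekes' standard incidence configuration~\cite{E02}, and its use for this problem is due to Roche-Newton~\cite{RN26}. The passage from a count of independent sets to a random subfamily follows~\cite{BS18,KS21}, and we bound the piercing number as in~\cite{CGS26}. Switching is a classical counting technique, and our use of it is in the spirit of the occupancy method~\cite{DJPR17}, which was applied to linear hypergraphs in~\cite{CPST20}. Related tools have also been used to prove container theorems; see~\cite{CS24} and~\cite[Appendix~A]{CPP26}. To our knowledge, the argument of Sections~\ref{sec:sub:switching} and~\ref{sec:sub:count} is new.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the ambient family and fixes the terminology. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and deduces Theorem~\ref{thm:KS}.

\section{Preliminaries}
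\label{sec:prelim}

Throughout, $q \geq 3$, logarithms are natural, and $[n]=\{1,\ldots,n\}$.

\paragraph{The family $\L$ and the grid $G$.}
For integers $n \geq 2$ and $m \geq n^q$, let $\L=\L(n,m)$ consist of the lines
\[
y=ax+b, \qquad a \in [n], \quad b \in [nm],
\]
and let $G=[m] \times [2nm]$. Then $N:=|\L|=n^2m$ and $|G|=2nm^2$. Each line of $\L$ contains exactly $m$ points of $G$, one for each $x \in [m]$. Each point of the plane lies on at most $n$ lines of $\L$, at most one of each slope.

\paragraph{Independent subfamilies.}
A subfamily $I \subseteq \L$ is \emph{independent} if no point of the plane lies on $q$ of its lines. Thus, a subfamily of $\L$ has the $(p,q)$ property exactly when it contains no independent subfamily of size $p$. We write $i_t$ for the number of independent subfamilies of $\L$ of size $t$. Note that $i_0=1$, and $i_t=0$ for $t>N$.

\paragraph{Free lines.}
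A line $\ell \in \L \setminus I$ is \emph{free} for an independent subfamily $I$ if $I \cup \{\ell\}$ is independent. Equivalently, every point of $\ell$ lies on at most $q-2$ lines of $I$.

\section{Proof of the main theorem}
\label{sec:main}

We proceed in three stages:
\begin{enumerate}
\item \emph{Switching.} Double counting gives an inequality between consecutive numbers $i_t$.
\item \emph{Counting independent subfamilies.} One application of this inequality, at a suitable $t$, bounds all the numbers $i_p$.
\item \emph{Random choice.} A random subfamily of $\L$ of density $1/n$ satisfies Theorem~\ref{thm:main} with positive probability.
\end{enumerate}

\subsection{A switching inequality}
\label{sec:sub:switching}

\begin{proposition}\label{Prop:Switching}
For every $t \geq 1$,
\[
m\, t\, i_t \;\leq\; q\,|G|\, i_{t-1} + N \sum_{j=1}^{q-1} \binom{q-1}{j}\, i_{t-1+j}.
\]
\end{proposition}

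\begin{proof}
We count the triples $(I,\ell,z)$ in which $I$ is independent of size $t-1$, the line $\ell$ is free for $I$, and $z \in \ell \cap G$. The pair $(I,\ell)$ amounts to an independent subfamily of size $t$ with a marked line, so there are exactly $m\,t\,i_t$ triples. In at most $q\,|G|\,i_{t-1}$ of them, $z$ lies on fewer than $q$ lines that are free for $I$.

Consider any other triple. As $\ell$ is free, $z$ lies on $q-1-j$ lines of $I$ for some $1 \leq j \leq q-1$. Choose $j$ free lines through $z$, all different from $\ell$, and add them to $I$. The resulting family $J$ has size $t-1+j$, and exactly $q-1$ of its lines pass through $z$. Moreover:
\begin{enumerate}
\item[(a)] \emph{$J$ is independent.} A point other than $z$ lies on at most one added line. If it does lie on one, then it lies on at most $q-2$ lines of $I$, since that line is free.
\item[(b)] \emph{$z$ is the only point of $\ell$ that lies on $q-1$ lines of $J$.} Indeed, $\ell$ is free for $I$, and the added lines meet $\ell$ only at $z$.
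\end{enumerate}
By~(b), the pair $(J,\ell)$ determines $z$. The family $I$ is then obtained from $J$ by deleting $j$ of the $q-1$ lines through $z$. By~(a), there are at most $N\, i_{t-1+j}$ possible pairs $(J,\ell)$. Hence, at most $N \binom{q-1}{j} i_{t-1+j}$ of these triples have a given value of $j$.
\end{proof}

\subsection{An upper bound on the number of independent subfamilies}
\label{sec:sub:count}

\begin{proposition}\label{Prop:Count}
For every $p \geq 0$ we have $i_p \leq N^{5qm} (n/2)^p$.
\end{proposition}

\begin{proof}
Put $\rho=n/2 \geq 1$, and choose $t \geq 0$ that maximizes $i_t/\rho^t$. Then $i_t>0$. We claim that $t \leq 5qm$. If $t \geq 1$, then maximality gives $i_{t+k} \leq \rho^k i_t$ for all $k \geq -1$. Substituting this into Proposition~\ref{Prop:Switching} and dividing by $m\,i_t$, we get
\[
t \;\leq\; \frac{q\,|G|}{m\rho} + \frac{N}{m} \cdot 2^{q-1}\rho^{q-2} \;=\; 4qm+2n^q \;\leq\; 5qm,
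\]
since $n^q \leq m$. Therefore, $i_p/\rho^p \leq i_t/\rho^t \leq N^t \leq N^{5qm}$ for every $p$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:KS}}
\label{sec:sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $\frac{\log p}{\log\log p} \geq 18$. As $y/\log y<12$ for $\log 3 \leq y \leq 40$, we have $\log p>40$. The hypothesis also gives $q \leq \log p$ and $p^{1/q} \geq \log^6 p$. Set
\[
w=\frac{p}{\log^3 p}, \qquad m=\lfloor w \rfloor, \qquad n=\lfloor w^{1/q} \rfloor, \qquad u=\lceil 4\log p \rceil.
\]
Then $n \geq 2$ and $m \geq n^q$, so $\L=\L(n,m)$ is defined, and $N=n^2m \leq m^2 \leq p^2$.

Let $\F$ be a uniformly random subfamily of $\L$ of size $nm=N/n$. Any $k$ given lines all belong to $\F$ with probability at most $n^{-k}$.

\medskip \noindent \emph{Independent subfamilies.} By Proposition~\ref{Prop:Count}, the expected number of independent subfamilies of $\F$ of size $p$ is at most
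\[
N^{5qm}\, 2^{-p} \;\leq\; \exp\left(\frac{10p}{\log p}-p\log 2\right) \;<\; \frac12 .
\]

\noindent \emph{Concurrent $u$-tuples.} At most $N^2$ points lie on two or more lines of $\L$, and each lies on at most $n$ of them. Since $u! \geq (u/e)^u \geq e^{2u} \geq p^8$, the expected number of concurrent $u$-tuples in $\F$ is at most
\[
N^2 \binom{n}{u} n^{-u} \;\leq\; \frac{p^4}{u!} \;<\; \frac12 .
\]

\noindent \emph{Conclusion.} The two expectations sum to less than $1$, so some choice of $\F$ contains neither an independent subfamily of size $p$ nor $u$ concurrent lines. This $\F$ has the $(p,q)$ property, and every point lies on at most $u-1<4\log p$ of its lines. Hence, the number of points needed to pierce $\F$ is at least
\[
\frac{nm}{4\log p} \;\geq\; \frac{w^{1+1/q}}{16\log p} \;\geq\; \frac{p^{1+1/q}}{16\log^5 p} \;\geq\; \frac{p^{1+1/q}}{\log^6 p}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
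The hypothesis gives $\frac{\log p}{\log\log p} \geq (200q)^3 \geq 15q$. Thus, Theorem~\ref{thm:main} applies, and $\log^6 p \leq p^{2/(5q)}$. Since $4q-7 \geq 5q/3$ for $q \geq 3$, the family it provides requires at least
\[
p^{1+\frac{3}{5q}} \;\geq\; p^{1+\frac{1}{4q-7}} \;\geq\; p^{1+\frac{1-\eta}{4q-7}}
\]
piercing points.

For the bound on $\HD_d(p,q)$, intersect the lines with a closed disc that meets all of them and contains all their crossing points, and regard the plane as a subset of $\mathbb{R}^d$. The resulting segments are compact convex sets with the $(p,q)$ property, and any set that pierces them also pierces the lines.
\end{proof}

\begin{thebibliography}{CPST20}

\bibitem[AK92]{AK92}
N.~Alon and D.~J. Kleitman.
Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem.
\emph{Adv. Math.}, 96:103--112, 1992.

\bibitem[BMS15]{BMS15}
J.~Balogh, R.~Morris, and W.~Samotij.
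Independent sets in hypergraphs.
\emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem[BS18]{BS18}
J.~Balogh and J.~Solymosi.
On the number of points in general position in the plane.
\emph{Discrete Analysis}, Paper No.~16, 2018.

\bibitem[CGS26]{CGS26}
W.~Chen, G.~Ge, and Y.~Shu.
Hadwiger--Debrunner numbers from rainbow Tur\'an numbers and beyond.
arXiv:2611.19281, 2026.

\bibitem[CPP26]{CPP26}
Containers meets Park--Pham.
Preprint, arXiv:2612.07914, 2026.

\bibitem[CPST20]{CPST20}
E.~Cohen, W.~Perkins, M.~Sarantis, and P.~Tetali.
On the number of independent sets in uniform, regular, linear hypergraphs.
arXiv:2001.00653, 2020.

\bibitem[CS24]{CS24}
M.~Campos and W.~Samotij.
Towards an optimal hypergraph container lemma.
arXiv:2408.06617, 2024.

\bibitem[DJPR17]{DJPR17}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts.
Independent sets, matchings, and occupancy fractions.
\emph{J. London Math. Soc.}, 96:47--66, 2017.

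\bibitem[Ele02]{E02}
G.~Elekes.
Sums versus products in number theory, algebra and Erd\H{o}s geometry.
In \emph{Paul Erd\H{o}s and his Mathematics II}, Bolyai Soc. Math. Stud.~11, pages 241--290, 2002.

\bibitem[HD57]{HD57}
H.~Hadwiger and H.~Debrunner.
\"Uber eine Variante zum Hellyschen Satz.
\emph{Arch. Math.}, 8:309--313, 1957.

\bibitem[Kel26]{K26}
C.~Keller.
Improved lower bound on the Hadwiger--Debrunner numbers.
arXiv:2611.29166, 2026.

\bibitem[KS21]{KS21}
C.~Keller and S.~Smorodinsky.
A new lower bound on Hadwiger--Debrunner numbers in the plane.
\emph{Israel J. Math.}, 244:649--680, 2021. arXiv:1809.06451.

\bibitem[RN26]{RN26}
O.~Roche-Newton.
A general-position problem for planar line arrangements.
arXiv:2607.25742, 2026.

\bibitem[ST15]{ST15}
D.~Saxton and A.~Thomason.
Hypergraph containers.
\emph{Invent. Math.}, 201:925--992, 2015.

\end{thebibliography}

\end{document}
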